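\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand\theenumi{\alph{enumi}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\val}{\operatorname{val}_q}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Invariance under Maslov flows without gluing]{Invariance of immersed Floer cohomology under Maslov flows, without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Palmer--Woodward on the invariance of immersed Floer cohomology under Maslov flow. No holomorphic curve is studied at a self-tangency. Instead, small polygons are lifted to the cotangent bundle. This shows that nearby immersions are approximately isomorphic, and an iteration makes the isomorphism exact. Births, deaths and triple points are treated at once. The original hypothesis needs one amendment: corrections caused by changes of almost complex structure must be counted along with those caused by tangencies. An embedded example in $\C P^5$ shows that the statement fails otherwise.
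\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean curvature flow, coupled to K\"ahler--Ricci flow as in Smoczyk \cite{smoczyk}, preserves the Lagrangian condition but not embeddedness. The Floer theory suited to it is therefore the immersed theory of Akaho--Joyce \cite{akaho}. Joyce \cite{joyce} proposed that a bounding cochain can be carried along the flow until its valuation drops to zero. Palmer--Woodward \cite{pw} studied this for the larger class of Maslov flows. The hard part of their argument is the passage through a self-tangency, for which they adapt the shrinking and gluing analysis of Ekholm--Etnyre--Sullivan \cite{ees}. Triple points require a separate argument, completed in an erratum with Azizi. The proof given here needs neither.

We first fix terminology. Let $X$ be a compact symplectic manifold of dimension $2n$. Let $\phi:L\to X$ be a Lagrangian immersion of a compact oriented manifold, with a relative spin structure and a rank one local system. We call $\phi$ \emph{self-transverse} if its only multiple points are transverse double points. It then has a Fukaya algebra $(CF(\phi),\mu_d)$ with unit $1_\phi$. The algebra depends on \emph{auxiliary data}: a tame almost complex structure and a system of perturbations. The set $MC(\phi)$ of \emph{weakly bounding cochains} consists of the odd elements $b$ with $\val(b)>0$ and
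\[ \mu(b):=\mu_0(1)+\mu_1(b)+\mu_2(b,b)+\dots=W(b)1_\phi \]
for some scalar $W(b)$. Each such $b$ has a Floer cohomology $HF(\phi,b)$ over the Novikov field.

Let $(\omega_t,\phi_t)$, $t\in[0,T]$, be a forward ($\sigma=1$) or reverse ($\sigma=-1$) Maslov flow, with $\phi_0$ and $\phi_T$ self-transverse. Thus the area of a disk changes at the rate $\sigma$ times its Maslov index; see Definition \ref{def:flow}. Put
\[ c=n-1\quad\text{if }\sigma=1,\qquad c=1\quad\text{if }\sigma=-1. \]
A time is \emph{singular} if $\phi_t$ is not self-transverse. As in \cite{pw}, we arrange by a small perturbation that there are finitely many singular times. If a perturbation is needed, $c$ increases by an arbitrarily small amount (Lemma \ref{lem:perturb}). Nothing is assumed about the nature of the singularities.

Fix any smooth family $J_t$ of $\omega_t$-tame almost complex structures. At time $t$ we use auxiliary data whose almost complex structure is near $J_t$. Say that $b'\in MC(\phi_{s'})$ is a \emph{continuation} of $b\in MC(\phi_s)$ if
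\[ W(b')=q^{2\sigma(s'-s)}W(b),\qquad HF(\phi_{s'},b')\cong HF(\phi_s,b). \]

\begin{theorem}\label{thm:tan}
{\rm (Invariance at singular times)} There is a constant $\hbar>0$, depending only on the flow and the family $J_t$, with the following property. Let $\tau$ be a singular time and $0<\eps<\hbar$. There are times $t_-<\tau<t_+$, arbitrarily close to $\tau$, such that every $b_-\in MC(\phi_{t_-})$ with $\val(b_-)>\eps$ has a continuation $b_+\in MC(\phi_{t_+})$ with
\[ \val(b_+)\ge\min(\val(b_-),\hbar)-\eps. \]
\end{theorem}

Between singular times the immersions differ by diffeomorphisms of $X$, and it suffices to rescale the generators by the \emph{Euler flow} $E$ of \cite{pw}.

\begin{theorem}\label{thm:trans}
{\rm (Invariance between singular times)} Suppose that $[s,s']$ contains no singular time. Carry the auxiliary data at time $s$ along by these diffeomorphisms, and suppose that the almost complex structure stays tame, as it does for $s'-s$ small. If $b\in MC(\phi_s)$ and $\val(b)>c(s'-s)$, then $Eb$ is a continuation of $b$, and $\val(Eb)\ge\val(b)-c(s'-s)$.
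\end{theorem}

To combine the two results, choose disjoint intervals $[t_i^-,t_i^+]\subset(0,T)$, $i=1,\dots,k$, in increasing order, called \emph{windows}. There is one around each singular time, as in Theorem \ref{thm:tan}. The others are single points, at which the auxiliary data are renewed so that Theorem \ref{thm:trans} applies between consecutive windows.

Starting from $b_{0,+}=b_0$, let $b_{i,-}$ be the Euler flow of $b_{i-1,+}$ to time $t_i^-$. Let $b_{i,+}$ be any continuation of $b_{i,-}$ to time $t_i^+$. Put $t_0=0$, $t_i=t_i^+$ and
\[ A_0=\val(b_0),\qquad A_i=\val(b_{i,+}-b_{i,-}). \]
In forming this correction term, generators that persist across the window are identified.

\begin{theorem}\label{thm:main}
Let $(\omega_t,\phi_t)$ be a Maslov flow as above. The windows can be chosen so that every $b_0\in MC(\phi_0)$ which satisfies either
\begin{enumerate}
\item $\min_{i=0}^k\big(A_i-c(T-t_i)\big)>0$, or
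\item $\min(\val(b_0),\hbar)>cT$,
\end{enumerate}
has a continuation $b_T\in MC(\phi_T)$. That is,
\[ W(b_T)=q^{2\sigma T}W(b_0),\qquad HF(\phi_T,b_T)\cong HF(\phi_0,b_0). \]
\end{theorem}

For $c>0$, condition (a) is read recursively: we show that the inequalities for $i<j$ guarantee the existence of $b_{j,+}$. For $c=0$, condition (b) always holds.

Part (a) is \cite[Theorem 1.3]{pw} with one amendment. In \cite{pw} the $t_i$ are only the times of self-tangency. But the argument given there for self-transverse families \cite[Lemma 7.1, Theorem 7.7]{pw} applies only while the transported almost complex structure is tame. Renewing the structure produces a correction term of its own, and these terms cannot be ignored.

\begin{proposition}\label{prop:ex}
There is a forward Maslov flow of embedded Lagrangians in $\C P^5$, and a cochain $b_0\in MC(\phi_0)$, such that $\val(b_0)>(n-1)T$ and $W(b_0)=0$, while $W(b_T)\neq0$ for every $b_T\in MC(\phi_T)$.
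\end{proposition}

Thus the hypothesis of \cite[Theorems 1.2 and 1.3]{pw}, read literally, is not sufficient. The amended theorem loses nothing else. Any continuation may be used at a window, including one given by the correction formula of \cite{pw}. Rationality and simple connectivity are not needed. For the reverse flow, with time measured in the direction of transport, the constant $2$ of \cite{pw} becomes $1$, because there is no homotopy unit in degree $-1$. We use the de Rham model of the Fukaya algebra, whereas \cite{pw} constructs a Morse model; we do not compare the two.

The idea of the proof is to step around a singular time by two small exact deformations. Let $\phi,\phi'$ differ by a function of oscillation $\delta$. The corresponding graphs in $T^*L$ are embedded and Hamiltonian isotopic. So there are morphisms $e,e'$ between them whose products are $q^\delta$ times the units. The same relations hold in $X$ modulo $q^\hbar$. Multiplication by $e$ is then almost invertible on the whole Floer complex, \emph{whatever the double points are}. This is enough to solve for a bounding cochain on $\phi'$.

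Several ingredients have precedents. The localization of small disks in a Weinstein neighborhood goes back to Floer; see Oh \cite{oh} and Chekanov \cite{chekanov}. The lifting of Maurer--Cartan elements along quasi-isomorphisms is due to Goldman--Millson \cite{gm}; for curved versions see \cite{fooo} and Perutz--Sheridan \cite[Section 2]{ps}. The closest argument is Fukaya's construction of a bounding cochain from a cyclic element of a module \cite[Section 6]{fukaya}. There the element gives an isomorphism at energy zero, whereas here the two complexes may have different ranks. Isomorphisms up to a power of $q$ appear in \cite[Section 15]{fukaya}. Section \ref{sec:trans} follows \cite[Section 7]{pw}, which extends Alston--Bao \cite{alston}. Related invariance statements appear in Chan--Suen \cite{cs}, Hicks \cite{hicks} and Kapota--Solomon \cite{ks}.

\section{Maslov flows and their perturbations}

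Let $\omega_t$ be a family of symplectic forms and $\phi_t:L\to X$ a family of $\omega_t$-Lagrangian immersions. Choose compatible almost complex structures $I_t$, and unitary connections $\nabla_t$ on $K^{-1}=\Lambda^n_\C TX$. The orientation of $L$ gives a unit section $o_t$ of $\phi_t^*K^{-1}$. Define real forms $\rho_t\in\Omega^2(X)$ and $\kappa_t\in\Omega^1(L)$ by
\[ \rho_t=\tfrac{i}{\pi}\operatorname{curv}(\nabla_t),\qquad \nabla_to_t=i\pi\kappa_t\otimes o_t. \]
Then $d\kappa_t=-\phi_t^*\rho_t$. For a map $u:S\to X$ from a surface, with a piecewise continuous lift $\partial u$ of its boundary to $L$, put
\[ m_t(u)=\int_Su^*\rho_t+\int_{\partial S}(\partial u)^*\kappa_t. \]
This is the total rotation of $o_t$ along the boundary, divided by $\pi$. For a disk without corners it is the Maslov index.

\begin{definition}\label{def:flow}
Suppose that $\dot\omega_t=\sigma\rho_t$, and put
\begin{equation}\label{eq:xi}
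\xi_t=\omega_t(\partial_t\phi_t,D\phi_t\,\cdot)-\sigma\kappa_t\in\Omega^1(L).
\end{equation}
The family is a \emph{Maslov flow} if $\xi_t=0$. If $\xi_t=df_t$, we call it a Maslov flow with \emph{defect} $\max_t\osc(f_t)$, and we add the defect to $c$.
\end{definition}

In \cite{pw} the flow may also be interrupted by finitely many Hamiltonian diffeomorphisms. These transport all the data, so the smooth pieces can be treated in turn.

The form $\xi_t$ is always closed. For a smooth family $u_t$ of maps as above, Cartan's formula gives
\begin{equation}\label{eq:area}
\frac{d}{dt}\int_Su_t^*\omega_t=\sigma m_t(u_t)+\int_{\partial S}(\partial u_t)^*\xi_t.
\end{equation}

By Weinstein's theorem there are a disk bundle $N\subset T^*L$ and a smooth family of local symplectomorphisms $\Phi_t:N\to(X,\omega_t)$ extending $\phi_t$. For a small function $h$ on $L$ put
\[ \phi_t^h=\Phi_t\circ dh. \]
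Smallness of functions, and nearness of almost complex structures, refer to the $C^\infty$ topology.

\begin{lemma}\label{lem:perturb}
Let $\phi_t$ be a Maslov flow and $h_t$ a small family of functions. Then $\phi_t^{h_t}$ is a Maslov flow whose defect tends to zero with $h_t$. For generic $h_t$ vanishing at $t=0,T$, it has finitely many singular times.
\end{lemma}

\begin{proof}
Given a loop $\gamma$ in $L$, consider the cylinder $\Phi_t(s\,dh_t\circ\gamma)$, $s\in[0,1]$. Its area is $\int_\gamma dh_t=0$. The unit sections belonging to the graphs of $s\,dh_t$ trivialize $K^{-1}$ over it, so $m_t$ vanishes on it too. By \eqref{eq:area}, the forms \eqref{eq:xi} of the two families have the same periods. So the new form is exact, and it tends to zero with $h_t$.

The function $h_t$ can be varied independently near distinct points of $L$. By multijet transversality \cite{gg}, tangencies and triple points then occur only at isolated times.
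\end{proof}

The same transversality theorem shows that $\phi_t^h$ is self-transverse for an open dense set of small $h$. So is $\phi_t\sqcup\phi_t^h$, provided that $\phi_t$ is.

\section{De Rham model for immersed Floer cohomology}\label{sec:model}

Let $\Lambda$ be the complex Novikov field in the variable $q$, and $\Lambda_0$ its valuation ring. For self-transverse $\phi$, the module $CF(\phi)$ is the completed tensor product of $\Lambda_0$ with
\[ \Omega(L)\oplus\bigoplus_x\C x, \]
where $x=(x_-,x_+)$ runs over the ordered double points. It is a $\Z_2$-graded, strictly unital, curved $A_\infty$ algebra \cite{akaho}, \cite[Section 3]{fukaya}; see also \cite{afooo}. The operations are
\[ \mu_d=\sum_\beta q^{\omega(\beta)}\,y(\partial\beta)\,\mu_{d,\beta}, \]
where $y$ is the holonomy of the local system and has valuation zero.

The map $\mu_{d,\beta}$ is defined using stable holomorphic \emph{polygons} in the class $\beta$. These are disks with $d$ inputs and one output on the boundary, together with a lift of the boundary to $L$ that may jump only at these points. At an input $x$ the lift jumps from $x_-$ to $x_+$, and at the output it jumps in the opposite direction. We use the signs of \cite{fukaya}, so $\mu_2(1_\phi,x)=x=(-1)^{\deg x}\mu_2(x,1_\phi)$.

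For a homogeneous form $x$, let $|x|$ be its degree. At a double point, $T_{x_-}L$ is obtained from $T_{x_+}L$ by a unitary map $\operatorname{diag}(e^{i\pi\theta_j})$ with $\theta_j\in(0,1)$; put $|x|=\sum_j\theta_j$. In both cases $0\le|x|\le n$.

We use the following standard properties. None of them concerns an immersion that is not self-transverse.
\begin{enumerate}
\item (Degree) The component of $\mu_{d,\beta}(x_1,\dots,x_d)$ along $x_0$ vanishes unless
\[ |x_0|=\sum_{i=1}^d|x_i|+2-d-m(\beta). \]
This is the dimension formula of \cite{akaho}, written in terms of angles.

\item (Disjoint unions) If $\phi\sqcup\phi'$ is self-transverse, its algebra is an $A_\infty$ category with two objects. Its blocks are $CF(\phi)$, $CF(\phi')$, $CF(\phi,\phi')$ and $CF(\phi',\phi)$ \cite[Section 3]{fukaya}.

\item (Change of data) Two choices of auxiliary data, joined by a path $J^s$ of tame structures, give algebras related by a strictly unital homotopy equivalence $(F_d)_{d\ge0}$ over $\Lambda_0$ \cite{akaho}, \cite[Section 14]{fukaya}. The map $b\mapsto\sum_dF_d(b,\dots,b)$ preserves $MC$, $W$ and $HF$. The valuation of $F_0$ is at least the infimum of the areas of stable $J^s$-holomorphic polygons without inputs.

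\item (Fukaya's trick) The construction is natural under diffeomorphisms. If $J$ is tamed by two symplectic forms for which $\phi$ is Lagrangian, the same maps $\mu_{d,\beta}$ may be used for both \cite[Section 13]{cyclic}, \cite[Section 8]{yuan}.

\item (Locality) Consider a collection of moduli spaces that contains all factors of its boundary strata. Suppose that a local isomorphism of targets identifies it with the corresponding collection for another Lagrangian. Then the perturbations may be chosen so that the corresponding operations agree.

\item (Embedded Hamiltonian invariance) If $\phi$ is embedded and $\psi$ is a compactly supported Hamiltonian diffeomorphism, then $(\phi,b)$ and $(\psi\circ\phi,\psi_*b)$ are isomorphic over $\Lambda$ \cite{fooo}, \cite[Section 15]{fukaya}. We need this only in $T^*L$ and $\C^5$, with $b=0$.
\end{enumerate}

Properties (d) and (e) are features of the construction. The perturbations are chosen by induction over boundary strata, and they depend only on a neighborhood of each moduli space in the space of maps.

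\section{Invariance between singular times}\label{sec:trans}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
Immersions with transverse double points are stable \cite{gg}. After reparametrizing $L$, which does not affect \eqref{eq:xi}, we may write $\phi_t=\psi_t\circ\phi_s$ for an isotopy $\psi_t$ of $X$. By (Fukaya's trick), the transported data have the same generators and the same maps $\mu_{d,\beta}$ for all $t$. Only the areas change.

Let $\xi_t=df_t$. Put $f_t(x)=f_t(x_-)-f_t(x_+)$ for a double point $x$, and $f_t(x)=0$ for a form. Define
\[ w_t(x)=\sigma(1-|x|_t)-f_t(x)\ge-c,\qquad Ex=q^{\int_s^{s'}w_t(x)\,dt}\,x. \]
If $\beta$ contributes to the $x_0$-component of $\mu_d(x_1,\dots,x_d)$, then \eqref{eq:area} and (Degree) give
\[ \frac{d}{dt}\omega_t(\beta)=\sigma m_t(\beta)+\sum_{i=1}^df_t(x_i)-f_t(x_0)=\sigma+w_t(x_0)-\sum_{i=1}^dw_t(x_i). \]
Integrating, we find that the operations $\mu_d$ at time $s$ and $\mu_d'$ at time $s'$ satisfy
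\[ \mu_d'(Ex_1,\dots,Ex_d)=q^{\sigma(s'-s)}E\mu_d(x_1,\dots,x_d). \]
We have $\val(Eb)\ge\val(b)-c(s'-s)>0$, so this identity may be summed over insertions of $b$. Since $E1_\phi=q^{\sigma(s'-s)}1_\phi$, we obtain
\[ \mu'(Eb)=q^{2\sigma(s'-s)}W(b)1_\phi. \]
Similarly, $E$ intertwines the two Floer differentials up to a power of $q$.
\end{proof}

\section{Holomorphic polygons of small area}

Consider polygons with boundary on $\phi_t^h\sqcup\phi_t^{h'}$. We regard the boundary lift $\partial u$ as a map to the union of the graphs of $dh$ and $dh'$ in $N$. Call an input or output \emph{diagonal} if the two one-sided limits of $\partial u$ there are the same point of $N$. The diagonal generators are the forms and the intersection points of the two graphs.

\begin{lemma}\label{lem:lift}
{\rm (Lifting)} There is $\hbar>0$ such that, for all $t$, all sufficiently small $h,h'$ and all $J$ near $J_t$, the following hold.
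\begin{enumerate}
\item Every stable $J$-holomorphic polygon of area less than $\hbar$ has an input.
\item If such a polygon has at most two inputs, all diagonal, then it lifts uniquely to a polygon in $N$ with boundary $\partial u$. In particular its output is diagonal.
\item Extend $\Phi_t^*J$ to a tame structure on $T^*L$ that is convex at infinity. Every polygon in $T^*L$ with boundary on the two graphs and area less than $\hbar$ lies in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (c) follows from monotonicity, and for small $\hbar$ there are no sphere bubbles. First let $u$ have a single disk component and at most two inputs. Its punctured domain $S$ is one of three fixed surfaces. Give each of them a metric with strip-like ends.

\smallskip\noindent\emph{Step 1: For any $\eps>0$ we may arrange that $|du|\le\eps$ everywhere.} Otherwise there is a sequence $u_j$ with area tending to zero and $\sup|du_j|>\eps$, for which $t$ converges, $h,h'\to0$ and $J\to J_t$. Rescale using Hofer's lemma \cite[Lemma 4.6.4]{ms}. We obtain maps on disks, or disks cut off by a boundary line, of a fixed radius, with derivative of norm at most $2$ everywhere and equal to $1$ at the center. The boundary lifts have bounded derivative. So, after decreasing the radius, each lift stays in a single embedded sheet. By elliptic regularity a subsequence converges in $C^1$ near the center. The limit is nonconstant and has zero area, which is impossible.

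\smallskip\noindent\emph{Step 2: The map $u$ lifts.} There is $r>0$ such that, for each point $p$ on either graph, $\Phi_t$ has a local inverse through $p$ on the ball of radius $r$ about $\Phi_t(p)$. Cut $S$ into a compact core $S_0$ and the segments $\{s\}\times[0,1]$ of the ends. For $\eps$ small, each piece has image of diameter less than $r$. A lift of one of its boundary points to a graph therefore extends uniquely over the piece.

On each end, lift the segments starting from $\partial u(s,0)$. This gives a continuous lift $\tilde u$ of the end. The paths $\tilde u(s,1)$ and $\partial u(s,1)$ lift the same path in $X$, so they agree for all $s$ or for none.

On an input end they agree at $s=\infty$, because the input is diagonal. Hence $\partial u$ and the lifts of the input segments form one continuous lift of the arc of $\partial S_0$ complementary to the output segment. This arc is connected, so its lift extends over $S_0$. The two paths on the output end now agree at $s=0$, hence for all $s$. Thus $u$ lifts.

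\smallskip\noindent\emph{Step 3: Stable polygons.} A disk without inputs lifts by Step 2 to a disk with boundary on one exact graph, so it is constant. A stable polygon without inputs would contain a nonconstant component of this kind. This proves (a). In case (b) it follows that each component has at most two inputs. Apply Step 2 to the components in turn, moving towards the output.
\end{proof}

Fix this $\hbar$. From now on, ``near $J_t$'' means lying in a path-connected neighborhood for which the lemma holds. By (Change of data) and part (a),
\begin{equation}\label{eq:renew}
\text{a change of auxiliary data does not decrease }\min(\val(b),\hbar).
\end{equation}

\begin{proposition}\label{prop:approx}
{\rm (Approximate isomorphism)} Let $\phi=\phi_t^h$ and $\phi'=\phi_t^{h'}$ with $h,h'$ small. Suppose that $\phi\sqcup\phi'$ is self-transverse and that $\delta=\osc(h'-h)<\hbar$. For suitable auxiliary data we have $\mu_0\equiv0$ modulo $q^\hbar$, and there are even elements $e\in CF(\phi,\phi')$, $e'\in CF(\phi',\phi)$ with
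\[ \mu_1(e)\equiv0,\qquad\mu_1(e')\equiv0,\qquad[\mu_2(e,e')]=q^\delta[1_\phi],\qquad[\mu_2(e',e)]=q^\delta[1_{\phi'}]. \]
Congruences and cohomology classes are taken modulo $q^\hbar$.
\end{proposition}

\begin{proof}
The first claim is Lemma \ref{lem:lift}(a). Normalize $g=h'-h$ so that $0\le g\le\delta$, and consider the two graphs in $T^*L$. Each critical point $p$ of $g$ gives one generator in each direction. By Stokes' theorem we can assign these the actions $g(p)$ and $-g(p)$, and forms the action zero, so that every polygon has area
\[ a(x_0)-\sum_{i=1}^da(x_i), \]
where $a$ denotes the action. A polygon with at most two inputs jumps between the graphs at most twice. Its area is therefore at most $\delta$.

By Lemma \ref{lem:lift}, these polygons correspond exactly to the polygons in $X$ of area less than $\hbar$ with at most two inputs, all diagonal. This collection contains the factors of its boundary strata. By (Locality), we may assume that $\mu_1$ and $\mu_2$ on diagonal generators agree modulo $q^\hbar$ with the operations in $T^*L$. It remains to find $e,e'$ there.

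Boundaries of polygons in $T^*L$ have contractible projection to $L$, so they have trivial holonomy. In the rescaled generators $q^{a(x)}x$, the operations are therefore defined over $\C$. The two graphs bound no nonconstant disks, and by (Embedded Hamiltonian invariance) they are isomorphic over $\Lambda$. Invertibility is a Zariski open condition on a finite-dimensional cohomology group. So there is a mutually inverse pair with complex coefficients in the rescaled generators.

One member of the pair involves only powers of $q$ with exponent in $[0,\delta]$, and the other only exponents in $[-\delta,0]$. Multiply the latter by $q^\delta$. Both are now defined over $\Lambda_0$. Their products are $q^\delta$ times the units, up to $q^\delta$ times exact complex-valued forms.
\end{proof}

\section{Invariance at singular times}

The following lemma turns approximate solutions into exact ones. Let $K$ be a completed free $\Z_2$-graded $\Lambda_0$-module.

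\begin{lemma}\label{lem:newton}
{\rm (Iteration)} Let $0\le\gamma<\nu$. Let $D$ be an odd differential on $K/q^\nu K$ whose cohomology is annihilated by $q^\gamma$. Let $R:q^\nu K^{\rm odd}\to K^{\rm even}$ be a map such that
\begin{enumerate}
\item $\val(R(0))\ge\nu+\gamma$;
\item whenever $R(\eta)=q^\lambda r$ with $r\in K$, we have $Dr=0$ modulo $q^\nu$;
\item $R(\eta+q^\lambda\zeta)\equiv R(\eta)+q^\lambda D\zeta$ modulo $q^{\lambda+\nu}$, for all $\lambda\ge\nu$ and $\zeta\in K^{\rm odd}$.
\end{enumerate}
Then $R$ has a zero. Furthermore, if $D$ is the reduction of a differential $d$ on $K$, then $(K\otimes\Lambda,d)$ is acyclic.
\end{lemma}

\begin{proof}
Suppose that $R(\eta)=q^{\lambda+\gamma}r$ with $\lambda\ge\nu$. By (a) this holds initially, with $\eta=0$ and $\lambda=\nu$. By (b) there is an odd $\zeta$ with $D\zeta\equiv-q^\gamma r$ modulo $q^\nu$. By (c),
\[ R(\eta+q^\lambda\zeta)\equiv0\mod q^{\lambda+\nu}. \]
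So we may repeat the step with $\lambda$ increased by $\nu-\gamma>0$. The iterates converge, and by (c) their limit is a zero.

For the last claim, let $z$ be a $d$-cocycle, which we may take to be even after shifting the grading. Apply the first claim to $R(\eta)=d\eta-q^{\nu+\gamma}z$.
\end{proof}

\begin{theorem}\label{thm:exact}
{\rm (Invariance under small exact deformations)} Let $\phi,\phi',\delta$ be as in Proposition \ref{prop:approx}. Suppose that $b\in MC(\phi)$ and $\min(\val(b),\hbar)>4\delta$. Then there is $b'\in MC(\phi')$ with
\[ W(b')=W(b),\qquad HF(\phi',b')\cong HF(\phi,b),\qquad\val(b')\ge\min(\val(b),\hbar)-2\delta. \]
\end{theorem}

\begin{proof}
By \eqref{eq:renew} we may use the data of Proposition \ref{prop:approx}. Put
\[ W=W(b),\qquad\gamma=2\delta,\qquad\nu=\min(\val(b),\hbar)-2\delta>\gamma. \]
Modulo $q^\nu$ the category with objects $\phi,\phi'$ has no curvature. Its cohomology is therefore an associative unital category, in which the products of $[e]$ and $[e']$ are $q^\delta$ times the identities. Multiplication by $[e]$, on either side, has kernel and cokernel annihilated by $q^\delta$. By the long exact sequence,
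\begin{equation}\label{eq:cones}
q^\gamma\text{ annihilates the cohomology of the cones of }\mu_2(e,\cdot)\text{ and }\mu_2(\cdot,e)\text{ modulo }q^\nu.
\end{equation}
The first cone is the reduction of $K=CF(\phi')\oplus CF(\phi,\phi')[1]$, with differential
\[ D(\zeta_1,\zeta_2)=\big(\mu_1\zeta_1,\ \mu_1\zeta_2-(-1)^{\deg\zeta_1}\mu_2(e,\zeta_1)\big). \]

We solve for $b'$ and for a correction to $e$ at the same time. Let $\eta=(b',z)\in q^\nu K^{\rm odd}$, so that $b'$ is odd and $z$ is even. Write $\tilde\mu_d$ for the operations with $b$ and $b'$ inserted in all possible ways, and put
\[ R(b',z)=(R_1,R_2)=\big(\mu(b')-W1_{\phi'},\ \tilde\mu_1(e+z)\big). \]
We check the hypotheses of Lemma \ref{lem:newton}.

Hypothesis (a) holds because $\mu_0$, $\mu_1(e)$, $b$ and hence $W$ all have valuation at least $\nu+\gamma$. Hypothesis (c) follows by expanding multilinearly, since $b$, $b'$ and $z$ vanish modulo $q^\nu$.

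For (b), the $A_\infty$ relations with no input and with the input $e+z$ read
\[ \tilde\mu_1(\mu(b'))=0,\qquad\tilde\mu_1(R_2)+\tilde\mu_2(W1_\phi,e+z)-\tilde\mu_2(e+z,\mu(b'))=0. \]
Substitute $\mu(b')=W1_{\phi'}+R_1$. The terms containing $W$ cancel, leaving
\[ \tilde\mu_1(R_1)=0,\qquad\tilde\mu_1(R_2)-\tilde\mu_2(e+z,R_1)=0. \]
Dividing by $q^\lambda$ and reducing modulo $q^\nu$ gives (b).

So $R$ has a zero $(b',z)$. Then $b'\in MC(\phi')$, $\val(b')\ge\nu$ and $W(b')=W$. Moreover $\tilde\mu_1$ is a differential on $CF(\phi,\phi')$, and $e+z$ is a cocycle. Multiplication by $e+z$ gives chain maps
\[ CF(\phi,b)\longrightarrow CF(\phi,\phi')\longleftarrow CF(\phi',b'). \]
Their cones reduce modulo $q^\nu$ to those in \eqref{eq:cones}. By the last claim of Lemma \ref{lem:newton}, both maps are quasi-isomorphisms over $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tan}]
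Choose a small generic function $h$ with $\delta=\osc(h)\le\eps/8$. By Baire's theorem we may assume that $\phi_\tau^h$ is self-transverse, and that $\phi_t\sqcup\phi_t^h$ is self-transverse at $t=\tau\pm1/j$ for all large integers $j$.

Put $t_\pm=\tau\pm1/j$. For $j$ large, the flow $\phi_t^h$ has no singular time in $[t_-,t_+]$. Its transported almost complex structure stays near $J_t$, and its Euler flow lowers valuations by at most $\delta$. Now pass through
\[ \phi_{t_-}\ \longrightarrow\ \phi_{t_-}^h\ \longrightarrow\ \phi_{t_+}^h\ \longrightarrow\ \phi_{t_+}, \]
using Theorems \ref{thm:exact}, \ref{thm:trans} and \ref{thm:exact} in turn, and changing data by \eqref{eq:renew} as needed. The quantity $\min(\val(b),\hbar)$ starts above $8\delta$ and drops by at most $2\delta$, $\delta$ and $2\delta$. So every step is allowed, and the total loss is less than $\eps$.

If the flow is itself a perturbation $\phi_t^{h_t}$, replace the functions $0$ and $h$ by $h_t$ and $h_t+h$. The constant $\hbar$ is unchanged.
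\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $\eps\in(0,\hbar)$, choose a window around each singular time by Theorem \ref{thm:tan}. The closure of the complement is compact and contains no singular time. So it can be cut into finitely many intervals on each of which the transported almost complex structure stays near $J_t$. The cutting points are the remaining windows. At these, every weakly bounding cochain has a continuation by (Change of data).

For (b), let $k_0$ be the number of singular times, and choose $\eps$ with
\[ (k_0+1)\eps<\min(\val(b_0),\hbar)-cT. \]
The quantity $\min(\val(b),\hbar)$ drops by at most $cT$ in total under the Euler flows, and by at most $\eps$ at each singular time. By \eqref{eq:renew} it does not drop at the other windows. It therefore stays above $\eps$, and every step can be carried out.

For (a), we may assume by (b) that $c>0$. Choose $\eps$ smaller than $c(T-\tau)$ for every singular time $\tau$. We claim that
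\[ \val(b_{i,+})>c(T-t_i). \]
For $i=0$ this is the hypothesis. If it holds for $i-1$, then Theorem \ref{thm:trans} shows that $b_{i,-}$ is weakly bounding, with $\val(b_{i,-})>c(T-t_i^-)$. If the $i$-th window contains a singular time, this bound exceeds $\eps$. So a continuation $b_{i,+}$ exists in every case. For any choice of it,
\[ \val(b_{i,+})\ge\min(\val(b_{i,-}),A_i)>c(T-t_i). \]
This proves the claim. A last application of Theorem \ref{thm:trans} gives $b_T$.
\end{proof}

\section{A flow in which the change of data matters}

This section is not needed for the proof of Theorem \ref{thm:main}. The example uses a standard Lagrangian of minimal Maslov number four \cite{polterovich}, and a linear version of Gromov's device for removing holomorphic disks \cite{gromov}.

\begin{proof}[Proof of Proposition \ref{prop:ex}]
In $\C\times\C^4$, with coordinates $(z,w)$, consider
\[ L=\{|z|=r_1\}\times\{r_2e^{i\vartheta}v : v\in S^3\subset\R^4\}\cong S^1\times S^1\times S^3, \]
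with the trivial local system. The group $H_2(\C^5,L)$ has a basis $\beta_1,\beta_2$ with Maslov indices $2,4$ and areas $a_1=\pi r_1^2$, $a_2=\pi r_2^2/2$.

Dilate the two factors so that the areas at time $t$ are $a_1+2t$ and $a_2+4t$. This is a forward Maslov flow, since both terms of \eqref{eq:xi} equal $(d\arg z+4\,d\vartheta)/\pi$. Choose $T$ so that $a_1+2T<a_2+4T$.

\smallskip\noindent\emph{Step 1: The algebra at time $0$ in $\C^5$.} Let $J_0$ be the linear complex structure with holomorphic coordinates $z,\ w_1+\eps\bar z,\ w_2,\ w_3,\ w_4$. It is tame for small $\eps$. Take $r_2<\eps r_1$.

On a $J_0$-holomorphic disk, $z/r_1$ is a Blaschke product of some degree $j\ge0$. Cauchy's theorem gives $\oint(w_1+\eps\bar z)\,dz=0$, so
\[ 2\pi j\eps r_1^2=\Big|\oint w_1\,dz\Big|\le2\pi jr_1r_2. \]
Hence $j=0$, and only multiples of $\beta_2$ occur. By (Degree), $\mu_0=0$ and $\mu_1=d+q^{a_2}\mu_{1,\beta_2}$, where $\mu_{1,\beta_2}$ has degree $-3$.

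Since $L$ is displaceable, the unit is exact over $\Lambda$ by (Embedded Hamiltonian invariance). Take the coefficient of $q^{-a_2}$ in the degree three part of a primitive. This is a closed form $\zeta$ with $\mu_1(\zeta)=q^{a_2}1_\phi$.

\smallskip\noindent\emph{Step 2: The cochain $b_0$.} Place the flow in a Darboux ball of $X=\C P^5$, with symplectic form $\omega_0$ a large multiple of the Fubini--Study form. Choose a connection on $K^{-1}$ that is trivial on the ball. Then $\omega_t=\omega_0+t\rho$ is symplectic for $t\le T$ and standard on the ball. The areas and $T$ may all be taken rational.

Extend $J_0$ to a tame structure on $X$. By monotonicity, a curve that meets $L$ and leaves the ball has area at least $E_0$, where $E_0$ is as large as we like. By (Locality),
\[ \mu_0\equiv0,\qquad\mu_1(\zeta)\equiv q^{a_2}1_\phi\mod q^{E_0}. \]
Put $\gamma=a_2$ and $\nu=E_0-a_2$. Multiplication by $\zeta$ shows that $q^\gamma$ annihilates the cohomology of $\mu_1$ modulo $q^\nu$. Apply Lemma \ref{lem:newton} to $R=\mu$, for which hypothesis (b) is the $A_\infty$ relation without inputs. We obtain $b_0$ with $\mu(b_0)=0$ and $\val(b_0)\ge E_0-a_2>4T$.

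\smallskip\noindent\emph{Step 3: The potential at time $T$.} Use an almost complex structure that is standard on the ball. The nonconstant disks of least area lie in the class $\beta_1$. They are regular, and exactly one passes through each point of $L$. So $\mu_{0,\beta_1}=\pm1_\phi$.

Let $b_T$ be odd with positive valuation. The energy zero terms of $\mu(b_T)$ have form degree at least two. Hence the degree zero part of $\mu(b_T)$ is $\pm q^{a_1+2T}$ plus terms of higher valuation. Thus $W(b_T)\ne0$ whenever $b_T\in MC(\phi_T)$. By (Change of data), the same holds for all auxiliary data.
\end{proof}

\begin{remark}
Two questions remain.
\begin{enumerate}
\item Condition (b) of Theorem \ref{thm:main} depends on the constant $\hbar$ of Lemma \ref{lem:lift}. For mean curvature flow, can $\hbar$ be bounded below effectively in terms of curvature?
\item Theorem \ref{thm:exact} requires $\val(b)>4\delta$. Is there a similar argument at valuation zero, where Joyce \cite{joyce} prescribes a surgery?
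\end{enumerate}
\end{remark}

\end{document}
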